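\documentclass[11pt]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\dom}{Dom}
\DeclareMathOperator{\area}{Area}
\newcommand{\dbar}{\overline\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Hearing the type of a domain in $\C^2$ by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}\label{intro}

Kac's problem \cite{Kac66} of recovering a domain from its spectrum
has a counterpart in several complex variables, where the Dirichlet
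Laplacian is replaced by the $\dbar$-Neumann Laplacian. The boundary
conditions are then no longer coercive, and the growth of the
eigenvalues depends on the Levi form. M\'etivier \cite{Metivier81}
found the asymptotics for strictly pseudoconvex domains, and Fu
\cite{Fu08} discovered that in $\C^2$ the rate of growth detects
finite type. This paper gives a short and elementary proof of Fu's
theorem, including its quantitative and higher dimensional parts.

Let $\cN_q(\lambda)$ be the number of eigenvalues in $[0,\lambda]$ of
the $\dbar$-Neumann Laplacian on $(0,q)$-forms, and let $\cN=\cN_1$.
Precisely, $\cN_q(\lambda)$ is the rank of the spectral projection of
$[0,\lambda]$. Thus multiplicities are counted and, as in the min-max
count used in \cite{Fu08}, $\cN_q$ is infinite above the bottom of
any essential spectrum.

\begin{theorem}[Fu]\label{main}
A smooth bounded pseudoconvex domain in $\C^2$ is of finite type if
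and only if $\cN(\lambda)=O(\lambda^\alpha)$ as $\lambda\to\infty$
for some $\alpha$.
\end{theorem}

The order of contact of a nonsingular complex hypersurface with the
boundary $b\Omega$ at a point $p$ is the order of vanishing at $p$ of
a defining function restricted to the hypersurface. Its supremum over
all such hypersurfaces is the $D_{n-1}$-type at $p$, called simply the
type when $n=2$. The type of $b\Omega$ is the supremum over $p$.

The two directions of Theorem~\ref{main} are proved separately.
Sufficiency of finite type is contained in the following estimate,
also due to Fu.

\begin{theorem}\label{upper}
If $\Omega\subset\C^2$ is a smooth bounded pseudoconvex domain of
type at most $2m$, then $\cN(\lambda)\lesssim\lambda^{m+1}$ for
$\lambda\ge1$.
\end{theorem}

Fu's proof estimates the spectral kernel. It rescales the operator on
non-isotropic bidiscs, for which doubling and engulfing properties
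must be established, proves a uniform version of Kohn's
pseudodifferential estimate, and compares with model operators on a
half-space. The same scheme is adapted to line bundles in
\cite{FuJacobowitz07}. Polynomial growth alone can also be read off
from a subelliptic estimate (\cite{Kohn72}; compare \cite{Sarkar26}).
However, even the sharp estimate of order $1/(2m)$, which comes from
\cite{RothschildStein76}, gives only the exponent $4m$ when it is
combined with the Sobolev embedding.

We use neither the spectral kernel nor any known subelliptic
estimate. Let $\tau$ be a small multiple of $\lambda^{-1/2}$. One
integration by parts shows that a form with spectrum in $[0,\lambda]$
changes little under the complex tangential flows for time $\tau$,
and has little mass within distance $\tau^{2m}$ of the boundary.
Elsewhere it nearly has the mean value property on small transversal
discs. Hence it is nearly reproduced by an explicit averaging
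operator, and the Hilbert--Schmidt norm of that operator bounds
$\cN(\lambda)$ (Section~\ref{count}).

Necessity holds in every dimension and for every degree $q<n$.

\begin{theorem}\label{lower}
Let $\Omega\subset\C^n$ be a smooth bounded pseudoconvex domain, and
let $1\le q\le n-1$ and $m\ge2$ be integers. If a nonsingular complex
hypersurface has order of contact at least $2m$ with $b\Omega$ at
some point, then $\cN_q(\lambda)\gtrsim\lambda^{m/2}$ for large
$\lambda$. In particular, if $\cN_q(\lambda)=O(\lambda^\alpha)$, then
$m\le2\alpha$, and so $b\Omega$ has finite $D_{n-1}$-type.
\end{theorem}

The last assertion is Fu's. His argument, in the arXiv version of
\cite{Fu08}, reduces to $q=n-1$, builds almost orthogonal forms from
Lemari\'e--Meyer wavelets, and gives $m\le6\alpha$. We work directly
in degree $q$ with translates of one rational function, and need no
orthogonality (Section~\ref{hear}).

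Several ingredients have earlier sources. Lemma~\ref{escape} is a form
of the known equivalence between the definitions of type in $\C^2$
\cite{Kohn72,BloomGraham77}, and the bound for tangential derivatives
in Lemma~\ref{parts} is the classical maximal estimate
\cite{Kohn72,Derridj78}. The idea of moving mass off the degenerate
set along complex tangential flows is Straube's \cite{Straube04}, who
used it to prove compactness. Lemma~\ref{strip} is a quantitative
version of it, in the spirit of Catlin's estimates on boundary strips
\cite{Catlin87} and of the uncertainty principle
\cite{Fefferman83,DallAraMongodi23}. Smoothing along flows goes back
to H\"ormander \cite{Hormander67}, and summing over non-orthogonal
test functions is familiar from Kr\"oger's work \cite{Kroger92}. For
necessity we follow Fu in using test forms concentrated near the
hypersurface, and a normal form that originates with Forn{\ae}ss and
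Sibony \cite{FornaessSibony89}. We prove everything we use from these
sources. The only facts about the $\dbar$-Neumann problem that we
quote are the textbook ones in Section~\ref{prelim}.

The parameters $\tau,\delta>0$ are always sufficiently small.
Constants implied by $\lesssim$ and $O(\cdot)$ do not depend on them,
on $\lambda$, or on the functions being estimated.

\section{Preliminaries}\label{prelim}

Let $\Omega\subset\C^n$ be smooth, bounded and pseudoconvex, and let
$d(z)$ be the distance from $z$ to $b\Omega$. Fix a defining function
$r\in C^\infty(\C^n)$ that equals the signed distance near $b\Omega$.
Write $r_j=\partial r/\partial z_j$ and
$r_{j\bar k}=\partial^2r/\partial z_j\partial\bar z_k$.

The $\dbar$-Neumann Laplacian on $L^2_{(0,q)}(\Omega)$ is the
self-adjoint operator of the closed form
$Q(u)=\|\dbar u\|^2+\|\dbar^*u\|^2$. Let $E(\lambda)$ be its spectral
projection for $[0,\lambda]$. Let $\cD_q$ be the space of forms
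$u=\sum'_Ju_J\,d\bar z_J$ that are smooth on $\ov\Omega$ and satisfy
$\sum_jr_ju_{jI}=0$ on $b\Omega$ for all $|I|=q-1$. Then $\cD_q$ is a
dense subspace of $\dom(Q)$ in the norm $(Q(u)+\|u\|^2)^{1/2}$, and
the Morrey--Kohn formula
\begin{equation}\label{MK}
Q(u)=\sideset{}{'}\sum_J\sum_k
\Big\|\frac{\partial u_J}{\partial\bar z_k}\Big\|^2
+\sideset{}{'}\sum_I\sum_{j,k}\int_{b\Omega}
r_{j\bar k}\,u_{jI}\ov{u_{kI}}\,dS
\end{equation}
holds for $u\in\cD_q$. (See \cite[Sections 4.2 and 4.3]{ChenShaw01}.)

We count eigenvalues with two standard Hilbert space arguments.

\begin{lemma}\label{HS}
Let $K$ be a Hilbert--Schmidt operator on $L^2_{(0,q)}(\Omega)$ with
\[
\|u-Ku\|^2\le\frac{Q(u)+\|u\|^2}{4(\lambda+1)},\qquad u\in\cD_q.
\]
Then $\cN_q(\lambda)\le4\|K\|_{HS}^2$.
\end{lemma}

\begin{proof}
By density the inequality holds on $\dom(Q)$. Hence $\|Ku\|\ge1/2$
for every unit vector $u$ in the range of $E(\lambda)$. Sum
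$\|Ku\|^2$ over an orthonormal basis of this range.
\end{proof}

\begin{lemma}\label{bessel}
Let $\lambda>0$, and let finitely many $u_k\in\cD_q$ satisfy
$Q(u_k)\le\frac\lambda2\|u_k\|^2$. Then
\[
\sum_k\|u_k\|^2\le2\,\cN_q(\lambda)\,\max_k\|u_k\|_{L^1}\,
\sup_\Omega\sum_k|u_k|.
\]
\end{lemma}

\begin{proof}
Since $\lambda\|u_k-E(\lambda)u_k\|^2\le Q(u_k)$, we have
$\|u_k\|^2\le2\|E(\lambda)u_k\|^2$. For a unit vector $e$, the
Schwarz inequality gives
\[
\sum_k|(u_k,e)|^2\le\sum_k\|u_k\|_{L^1}\int_\Omega|u_k||e|^2\,dV
\le\max_k\|u_k\|_{L^1}\,\sup_\Omega\sum_k|u_k|.
\]
Let $e$ run through an orthonormal basis of the range of
$E(\lambda)$ and add.
\end{proof}

\section{Complex tangential flows and the Levi form}\label{flows}

In Sections~\ref{flows}--\ref{count}, $\Omega$ is as in
Theorem~\ref{upper}. Put
\[
L=r_2\frac{\partial}{\partial z_1}-r_1\frac{\partial}{\partial z_2},
\qquad
\ell=r_{1\bar1}|r_2|^2-2\Re(r_{1\bar2}\,r_2\ov{r_1})
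+r_{2\bar2}|r_1|^2 .
\]
Thus $\ell$ is the Levi form of $r$ evaluated on $L$, and $\ell\ge0$
on $b\Omega$. Since $L$ is determined by
$\iota_L(dz_1\wedge dz_2)=\partial r$, these formulas remain valid
after a holomorphic change of coordinates with Jacobian $1$.

For $a\in\C$ with $|a|=1$, let $\phi_a^t$ be the flow of the real
vector field $X_a=aL+\ov{aL}$. Its orbits solve $\dot z_1=ar_2$,
$\dot z_2=-ar_1$. The field $L$ annihilates $r$ and has divergence
zero. Therefore $\phi_a^t$ maps $\ov\Omega$ to itself, preserves
volume, and preserves $d$ near the boundary. In particular, by
Minkowski's inequality,
\begin{equation}\label{move}
\|f\circ\phi_a^t-f\|\le|t|\,\|X_af\|,\qquad f\in C^\infty(\ov\Omega).
\end{equation}

The finite type hypothesis enters only through the next lemma.

\begin{lemma}\label{escape}
There are a finite set $\mathcal A$ of unimodular numbers and a
neighborhood $U$ of $b\Omega$ in $\ov\Omega$ such that
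\[
\max\big\{|\ell(\phi_a^{j\tau}(z))| : a\in\mathcal A,\
j=0,\dots,2m-2\big\}\gtrsim\tau^{2m-2},\qquad z\in U.
\]
\end{lemma}

\begin{proof}
Let $p\in b\Omega$ have type $k$, so that $2\le k\le2m$. After a
translation, a special unitary map and a shear
$(z_1,z_2)\mapsto(z_1,z_2-\psi(z_1))$, we may assume that $p=0$ and
that $\{z_2=0\}$ has order of contact $k$. Then $r_2(0)\ne0$ and
\[
r(z_1,0)=P(z_1)+O(|z_1|^{k+1}),
\]
with $P$ a real homogeneous polynomial of degree $k$. It is not
harmonic: if $P=2\Re(cz_1^k)$, the curve $z_2=-cz_1^k/r_2(0)$ would
have order of contact greater than $k$. So we can choose $a$ with
$P_{1\bar1}(ar_2(0))\ne0$.

Along the orbit $z(t)=\phi_a^t(0)$ we have $z_1=ar_2(0)t+O(t^2)$ and
$|\dot z_2|=|r_1|\lesssim|t|^{k-1}+|z_2|$. By Gronwall's inequality,
$z_2=O(|t|^k)$ and $r_1=O(|t|^{k-1})$. Hence
\[
\ell(z(t))=|r_2(0)|^2P_{1\bar1}(ar_2(0))\,t^{k-2}+O(|t|^{k-1}),
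\]
and so $X_a^{k-2}\ell(p)\ne0$. For $z$ near $p$, the finite
difference of order $k-2$ and step $\tau$ of
$t\mapsto\ell(\phi_a^t(z))$ at $t=0$ equals $\tau^{k-2}$ times a
value of $X_a^{k-2}\ell$ near $p$. Therefore
\[
\max_{0\le j\le k-2}|\ell(\phi_a^{j\tau}(z))|
\gtrsim\tau^{k-2}\ge\tau^{2m-2}
\]
on a fixed neighborhood of $p$. Finitely many such neighborhoods
cover $b\Omega$.
\end{proof}

\section{Estimates on boundary strips}\label{aux}

Let $\Sigma_\delta=\{z\in\Omega: d(z)\le\delta\}$. For
$f\in C^\infty(\ov\Omega)$ put
\[
\cE(f)=\|f\|^2+\|\dbar f\|^2+\int_{b\Omega}\ell\,|f|^2\,dS .
\]
If $u=u_1d\bar z_1+u_2d\bar z_2\in\cD_1$, then on $b\Omega$ the
vector $(u_1,u_2)$ is a multiple of $(r_2,-r_1)$, which has length
$1/2$. So the boundary integrand in \eqref{MK} is $4\ell|u|^2$, and
\begin{equation}\label{scalar}
\cE(u_1)+\cE(u_2)\le Q(u)+\|u\|^2 .
\end{equation}
It is therefore enough to study functions.

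\begin{lemma}\label{parts}
For $f\in C^\infty(\ov\Omega)$ and $|a|=1$,
\[
\|X_af\|^2\lesssim\cE(f)\qquad\text{and}\qquad
\int_{\Sigma_\delta}|\ell|\,|f|^2\,dV\lesssim\delta\,\cE(f).
\]
\end{lemma}

\begin{proof}
We have $[L,\ov L]=T-\ov T$, where
\[
T=(\ov Lr_1)\frac{\partial}{\partial z_2}
-(\ov Lr_2)\frac{\partial}{\partial z_1}
\qquad\text{and}\qquad Tr=\ell.
\]
Take norms and inner products over $\Omega_s=\{r<-s\}$, with $s\ge0$
small. As $L$ is tangent to $b\Omega_s$ and divergence free,
\[
\|Lf\|^2_{\Omega_s}-\|\ov Lf\|^2_{\Omega_s}
=(Tf,f)_{\Omega_s}-(\ov Tf,f)_{\Omega_s}.
\]
By the divergence theorem,
\[
(Tf,f)_{\Omega_s}=\int_{b\Omega_s}\ell\,|f|^2\,dS
-(f,\ov Tf)_{\Omega_s}+O(\|f\|^2).
\]
Both $|\ov Lf|$ and $|\ov Tf|$ are $\lesssim|\dbar f|$. Thus,
uniformly in $s$,
\begin{equation}\label{identity}
\|Lf\|^2_{\Omega_s}=\int_{b\Omega_s}\ell\,|f|^2\,dS
+O(\|f\|^2+\|\dbar f\|^2).
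\end{equation}
The case $s=0$ gives $\|Lf\|^2\lesssim\cE(f)$, and with it the first
estimate. Reading \eqref{identity} in the other direction, we now get
$\int_{b\Omega_s}\ell|f|^2\,dS\le C\cE(f)$ for every small $s$.
Integration over $0<s<\delta$ yields
$\int_{\Sigma_\delta}\ell|f|^2\,dV\le C\delta\,\cE(f)$. Finally,
$\ell\ge0$ on $b\Omega$ implies $|\ell|\le\ell+C\delta$ on
$\Sigma_\delta$.
\end{proof}

\begin{lemma}\label{strip}
For $f\in C^\infty(\ov\Omega)$ and $\delta=\tau^{2m}$,
\[
\int_{\Sigma_\delta}|f|^2\,dV\lesssim\tau^2\cE(f).
\]
\end{lemma}

\begin{proof}
Let $\phi$ range over the maps $\phi_a^{j\tau}$ of
Lemma~\ref{escape}. Their number does not depend on $\tau$. At each
$z\in\Sigma_\delta$, one of them satisfies
$\tau^{2-2m}|\ell(\phi(z))|\gtrsim1$. Hence
\[
|f(z)|^2\lesssim\sum_\phi\Big(|f(\phi(z))-f(z)|^2
+\tau^{2-2m}|\ell(\phi(z))|\,|f(\phi(z))|^2\Big).
\]
Integrate over $\Sigma_\delta$. Each $\phi$ preserves this set and
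its volume element, so \eqref{move} and Lemma~\ref{parts} bound the
result by $C(\tau^2+\tau^{2-2m}\delta)\cE(f)=2C\tau^2\cE(f)$.
\end{proof}

\section{Estimates on the counting function}\label{count}

\begin{proposition}\label{average}
For each small $\tau$ there is an operator $K_\tau$ on $L^2(\Omega)$
such that
\[
\|K_\tau\|_{HS}^2\lesssim\tau^{-2m-2}\qquad\text{and}\qquad
\|f-K_\tau f\|^2\lesssim\tau^2\cE(f),\quad f\in C^\infty(\ov\Omega).
\]
\end{proposition}

\begin{proof}
We use two kinds of averages. The averages along the flows,
\[
Af=\frac1\tau\int_0^\tau f\circ\phi_1^t\,dt,\qquad
Bf=\frac1\tau\int_0^\tau f\circ\phi_i^t\,dt\qquad(i=\sqrt{-1}),
\]
are contractions of $L^2(\Omega)$. By \eqref{move} and
Lemma~\ref{parts},
\begin{equation}\label{AB}
\|f-Af\|^2+\|f-Bf\|^2\lesssim\tau^2\cE(f).
\end{equation}
Next let $e_1,e_2$ be the standard basis of $\C^2$, let
$\rho(z)=\min\{d(z),\tau\}$, and let $M_jf(z)$ be the mean of
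$f(z+we_j)$ over the disc $|w|<\rho(z)$. Apply the Cauchy--Pompeiu
formula on each circle $|w|=s<\rho(z)$ and average over $s$. With
$\dbar f$ extended by zero outside $\Omega$, this gives
\[
|f(z)-M_jf(z)|\le\frac1\pi\int_{|w|<\tau}
\frac{|\dbar f(z+we_j)|}{|w|}\,dV(w).
\]
By Minkowski's inequality,
\begin{equation}\label{M}
\|f-M_jf\|\le2\tau\|\dbar f\|.
\end{equation}

Let $\delta=\tau^{2m}$ and $G_0=\Omega\setminus\Sigma_{2\tau}$. Split
$\Sigma_{2\tau}\setminus\Sigma_\delta$ into the part $G_1$ where
$|r_1|\ge|r_2|$ and the remaining part $G_2$. Then $|r_j|^2\ge1/8$ on
$G_j$ for $j=1,2$. Define
\[
K_\tau f=\begin{cases}
0&\text{on }\Sigma_\delta,\\
ABM_jf&\text{on }G_j,\ j=1,2,\\
M_1M_2f&\text{on }G_0.
\end{cases}
\]
On $\Sigma_\delta$, the bound for $f-K_\tau f$ is Lemma~\ref{strip}.
On the other sets it follows from \eqref{AB}, \eqref{M} and the
identities
\begin{align*}
f-ABM_jf&=(f-Af)+A(f-Bf)+AB(f-M_jf),\\
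f-M_1M_2f&=(f-M_1f)+M_1(f-M_2f).
\end{align*}
In the second line we use that $\|M_1g\|_{G_0}\le\|g\|$, since the
radius $\rho$ is constant on $G_0$.

It remains to estimate the kernel $k(z,\zeta)$ of $K_\tau$. We claim
that
\begin{equation}\label{kernel}
\int_\Omega|k(z,\zeta)|^2\,dV(\zeta)\lesssim\tau^{-2}\rho(z)^{-2},
\qquad z\in\Omega\setminus\Sigma_\delta.
\end{equation}
For $z\in G_0$ this is clear, because $K_\tau f(z)$ is the mean of
$f$ over a bidisc with both radii $\tau$. Let $z\in G_j$, $j=1,2$.
The flows preserve $\rho$ near the boundary, so $K_\tau f(z)$ is the
mean of $f\circ\Phi_z$ over $R_z$, where
\[
\Phi_z(x,y,w)=\phi_i^y(\phi_1^x(z))+we_j,\qquad
R_z=(0,\tau)^2\times\{|w|<\rho(z)\}.
\]
The columns of $d\Phi_z(0)$ are $v,iv,e_j,ie_j$, with
$v=(r_2(z),-r_1(z))$. Thus $|\det d\Phi_z(0)|=|r_j(z)|^2\ge1/8$. The
maps $\Phi_z$ are bounded in $C^2$ on the unit ball, uniformly in $z$
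and $\tau$. By the inverse function theorem, for small $\tau$ every
$\Phi_z$ is injective on $R_z$, with $|\det d\Phi_z|\ge1/16$ there.
Changing variables, we see that $k(z,\cdot)$ is a probability density
bounded by $16/|R_z|=16/(\pi\tau^2\rho(z)^2)$. This proves
\eqref{kernel}. Consequently,
\[
\|K_\tau\|_{HS}^2\lesssim
\tau^{-2}\int_{\Omega\setminus\Sigma_\delta}\frac{dV}{\rho^2}
\lesssim\tau^{-2}\Big(\int_\delta^\tau\frac{ds}{s^2}+\tau^{-2}\Big)
\lesssim\tau^{-2m-2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
Let $K_\tau$ act on both coefficients of a $(0,1)$-form. By
\eqref{scalar} and Proposition~\ref{average},
\[
\|u-K_\tau u\|^2\le C_0\tau^2\big(Q(u)+\|u\|^2\big),\qquad u\in\cD_1.
\]
For large $\lambda$, take $\tau^{-2}=4C_0(\lambda+1)$. Then
Lemma~\ref{HS} gives
$\cN(\lambda)\lesssim\tau^{-2m-2}\lesssim\lambda^{m+1}$. The remaining
$\lambda\ge1$ are covered by the monotonicity of $\cN$.
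\end{proof}

\begin{remark}
We also recover Fu's observation that $\cN(\lambda)=o(\lambda^{m+1})$
when $m>1$. Fix $0<\eps<1$, and redefine $K_\tau f$ to be zero on
$\Sigma_{\eps\tau^2}\cap\{|\ell|\ge\eps\}$. By Lemma~\ref{parts}, the
bound for $f-K_\tau f$ persists, with a constant independent of
$\eps$. Integrating \eqref{kernel} over what is left gives, for
$\tau$ small depending on $\eps$,
\[
\|K_\tau\|_{HS}^2\lesssim
\tau^{-2m-2}\area(b\Omega\cap\{\ell<2\eps\})+\eps^{-1}\tau^{-4}.
\]
Letting $\lambda\to\infty$ and then $\eps\to0$, we obtain
$\limsup\cN(\lambda)/\lambda^{m+1}\lesssim
\area(b\Omega\cap\{\ell=0\})$. This area is zero. Indeed, by the
proof of Lemma~\ref{escape}, the zeros of $\ell$ in $b\Omega$ lie on
the finitely many real surfaces
$b\Omega\cap\{X_a^{j-1}\ell=0,\ X_a^j\ell\ne0\}$, where
$a\in\mathcal A$ and $1\le j\le2m-2$.
\end{remark}

\section{Hearing the order of contact}\label{hear}

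Now let $\Omega\subset\C^n$, $q$ and $m$ be as in
Theorem~\ref{lower}, and let $p$ be the point of contact. We first
show that the boundary is almost flat on a suitable box around $p$
(compare \cite{FornaessSibony89} and \cite[Section 7]{Fu08}). Up to
bounded factors, the size of the Levi form does not depend on the
coordinates or on the defining function.

\begin{lemma}\label{flat}
There are holomorphic coordinates $(\xi,w)\in\C^{n-1}\times\C$
centered at $p$ and a local defining function $h$ with the following
property. On $P_\tau=\{|\xi|\le\tau,\ |w|\le\tau^m\}$ we have
$h=\Re w+O(\tau^{2m})$, and on $b\Omega\cap P_\tau$ the Levi form is
$O(\tau^{2m-2})$.
\end{lemma}

\begin{proof}
Start with coordinates in which the hypersurface is $\{w=0\}$. Then
$r_w(0)\ne0$. Dividing $r$ by $2|r_w(\xi,0)|$, we get a defining
function
\[
h=\Re(e^{i\theta(\xi)}w)+F(\xi)+G(\xi,w),
\]
where $\theta,F,G$ are smooth and real, $F=O(|\xi|^{2m})$, and
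$G=O(|w|^2)$.

Put $\eps=\tau^{m-1}$ and $e^{i\theta}w=s+it$, and work on the set
$|\xi|\le\tau$, $|w|\le\eps$. There $F+G$ and its $\xi$-derivatives
of order at most two are $O(\eps^2)$. In particular $h=s+O(\eps^2)$.
For a unit vector $v\in\C^{n-1}$, let the subscripts $v$ and $\bar v$
denote $\sum v_j\partial/\partial\xi_j$ and its conjugate. Then
$s_v=-t\theta_v$ and $t_v=s\theta_v$. At boundary points
$s=O(\eps^2)$, and so
\begin{align*}
h_v&=-t\theta_v+O(\eps^2),&
h_w&=\tfrac12e^{i\theta}+O(\eps),\\
h_{v\bar v}&=-t\theta_{v\bar v}+O(\eps^2),&
h_{w\bar v}&=\tfrac i2e^{i\theta}\theta_{\bar v}+O(\eps).
\end{align*}
Every complex tangent vector is a multiple of some $(v,b)$ with
$b=-h_v/h_w=2te^{-i\theta}\theta_v+O(\eps^2)$. Since
$bh_{w\bar v}=it|\theta_v|^2+O(\eps^2)$, the Levi form on this vector
is
\begin{equation}\label{levi}
h_{v\bar v}+2\Re(bh_{w\bar v})+|b|^2h_{w\bar w}
=-t\,\theta_{v\bar v}(\xi)+O(\eps^2).
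\end{equation}
For fixed $\xi$ and $t=\pm\eps/2$, the function $h$ changes sign as
$s$ runs over $[-\eps/2,\eps/2]$. So both values of $t$ occur at
boundary points over $\xi$. As \eqref{levi} is nonnegative at both,
$\theta_{v\bar v}(\xi)=O(\eps)$. By \eqref{levi} again, the Levi form
is $O(\eps^2)=O(\tau^{2m-2})$ at all boundary points with
$|\xi|\le\tau$, $|w|\le\eps$.

Taking $\tau=|\xi|$, we also see that
$\partial\dbar\theta=O(|\xi|^{m-1})$. Hence the Taylor polynomial of
$\theta$ of degree $m$ is pluriharmonic, that is,
$\theta=\Re g+O(|\xi|^{m+1})$ for a holomorphic polynomial $g$.
Replace $w$ by $e^{ig(\xi)}w$ and $h$ by $e^{-\Im g(\xi)}h$. Then
\[
h=\Re w+O\big(|\xi|^{m+1}|w|+|\xi|^{2m}+|w|^2\big),
\]
which is $\Re w+O(\tau^{2m})$ on $P_\tau$. For small $\tau$, this box
lies in the set on which the Levi form was estimated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
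Near $p$, choose a smooth orthonormal frame
$\omega_1,\dots,\omega_n$ of $(1,0)$-forms with $\omega_n$ a multiple
of $\partial r$, and let
$\omega=\ov\omega_1\wedge\dots\wedge\ov\omega_q$. Let
$f\in C^\infty(\ov\Omega)$ be supported in $P_\tau$. Since $q<n$, we
have $f\omega\in\cD_q$. Also $|f\omega|=|f|$, and by \eqref{MK} and
Lemma~\ref{flat},
\begin{equation}\label{test}
Q(f\omega)\lesssim\|f\|^2+\|\dbar f\|^2
+\tau^{2m-2}\int_{b\Omega}|f|^2\,dS .
\end{equation}
Up to fixed constants, the right side may be computed in the
coordinates $(\xi,w)$.

Let $\delta=\tau^{2m}$, and fix $c\ge1$, independent of $\tau$, such
that $|h-\Re w|\le c\delta$ on $P_\tau$. Let
$\chi\in C_0^\infty(-1,1)$ satisfy $0\le\chi\le1$ and $\chi=1$ on
$[-\frac12,\frac12]$. For integers $1\le k\le\tau^{-m}/4$, define
\[
\zeta_k=\frac w\delta-2c-ik,\qquad
f_k=\chi\Big(\frac{|\xi|}\tau\Big)\,
\chi\Big(\frac{|w|}{\tau^m}\Big)\,\zeta_k^{-3}.
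\]
On $\ov\Omega\cap P_\tau$ we have $\Re\zeta_k\le-1$. Hence
$f_k\in C^\infty(\ov\Omega)$, and
\begin{equation}\label{decay}
|\zeta_k|^2\ge1+(\delta^{-1}\Im w-k)^2
\qquad\text{on }\ov\Omega\cap P_\tau.
\end{equation}
Where $|w|\ge\tau^m/2$ we have $|\zeta_k|\gtrsim\tau^{-m}$, which
absorbs the derivative of the second cut-off. Therefore
$|\dbar f_k|\lesssim\tau^{-1}|\zeta_k|^{-2}$.

Put $\mu=\tau^{2n-2}\delta^2$. As $|\zeta|^{-3}$ is integrable on
$\{\zeta\in\C:|\zeta|\ge1\}$, we obtain
\[
\|f_k\|_{L^1}+\|f_k\|^2\lesssim\mu,\qquad
\|\dbar f_k\|^2\lesssim\tau^{-2}\mu.
\]
Near $p$ the boundary is a smooth graph over $(\xi,\Im w)$, so
\eqref{decay} gives
\[
\int_{b\Omega}|f_k|^2\,dS\lesssim\tau^{2n-2}\delta=\tau^{-2m}\mu,
\qquad\text{and also}\qquad\sum_k|f_k|\lesssim1.
\]
Finally, on the set $\{|\xi|<\tau/2,\ |\zeta_k+4c|<1\}$ we have
$|w|\le\tau^m/2$ and $\Re w<-c\delta$. So this set lies in $\Omega$,
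and $|f_k|\ge(4c+1)^{-3}$ on it. Thus $\|f_k\|^2\gtrsim\mu$. All these
bounds are uniform in $k$.

By \eqref{test}, the forms $u_k=f_k\omega$ satisfy
$Q(u_k)\le C_1\tau^{-2}\|u_k\|^2$. Lemma~\ref{bessel} with
$\lambda=2C_1\tau^{-2}$ now yields
\[
\tau^{-m}\mu\lesssim\sum_k\|u_k\|^2\lesssim\cN_q(\lambda)\,\mu .
\]
Hence $\cN_q(\lambda)\gtrsim\lambda^{m/2}$ for all large $\lambda$.
\end{proof}

Theorem~\ref{main} follows from Theorem~\ref{upper} and the case
$n=2$, $q=1$ of Theorem~\ref{lower}.

\end{document}
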